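\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath, amssymb, amsthm}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Kb}{\mathbb{K}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\jb}{\mathbf{j}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\Jb}{\mathbf{J}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hb}[1]{\textup{(\textsf{A.#1})}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Two-phase two-component flow in porous medium\\ with arbitrary solubility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the flow of a liquid and a gas through a porous medium, where the gas dissolves in the liquid
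and diffuses in it by Fick's law. Weak solutions were known to exist for weakly soluble gases.
We prove existence under a condition with an optimal constant. For an ideal gas obeying
Henry's law this condition does not involve the solubility. When it is strictly violated, there are
a Henry constant, a capillary pressure and continuous initial data for which no weak solution exists on any time interval.
For a gas lighter than the liquid, in a medium of limited contrast, we prove existence with no
restriction on the size of the solubility or of the diffusion.
\end{abstract}

\tableofcontents

\section{Introduction}

In nuclear waste repositories and in underground gas storage, a gas moves through wet rock both as a separate phase
and as a solute. Its solubility changes by orders of magnitude from one gas to another, so a
mathematical theory should not depend on this quantity being small.
We study the liquid--gas model of \cite{BJS}. The gas phase may disappear, and where it does, the gas pressure is continued
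as a pseudo-pressure that measures the dissolved mass, as in \cite{EDF}.

The analysis of two-phase flow relies on the global pressure \cite{ChJa} and, for compressible fluids, on nonlinear
functions of the phase pressures used as test functions \cite{KS}. For flow with dissolution, Mikeli\'c \cite{Mik} treated
a non-degenerate system with small data, and Eymard and Schleper \cite{ES} proved the convergence of a finite volume scheme for a related model.
Caro, Saad and Saad \cite{CSS} allowed degenerate mobilities, but assumed a non-degenerate diffusion which is absent from the water equation.
The closest result to ours is that of Jurak, Radi\v si\'c and \v Zgalji\'c Keko \cite{JRZ}, who proved existence for the model with both
degenerate Fick fluxes. They assume that the solubility is small, that the liquid mobility is at least a multiple of the squared saturation,
that the densities are bounded, and that the reciprocal of the gas density is integrable at zero pressure. This excludes the ideal gas
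and the Brooks--Corey and van Genuchten--Mualem mobilities. We know of no later result that removes the low solubility hypothesis for this model.

The present article answers the question whether that hypothesis can be dropped. It cannot simply be omitted, but it can be replaced by
\begin{equation}\label{sharp}
 \mathcal P\,\sup_{\sigma>0}\frac{\hat u'(\sigma)\hat\rho_g(\sigma)}{\hat\rho_l(\sigma)^2}<4,
\end{equation}
and the constant $4$ is optimal. Here $\hat u$, $\hat\rho_g$, $\hat\rho_l$ are the dissolved concentration and the two phase densities
as functions of the gas pressure, and $\mathcal P$ is the largest ratio of molecular diffusivity to Darcy conductivity, see (\ref{P}).
For the ideal gas law $\hat\rho_g=C_v\sigma$ and Henry's law $\hat u=C_h\sigma$, condition (\ref{sharp}) reads $C_v\mathcal P<16\rho_0$,
where $\rho_0$ is the density of the pure liquid. The Henry constant has disappeared.
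A second sufficient condition, for a gas lighter than the liquid, allows arbitrarily large $\mathcal P$.
The ideal gas and the mobilities named above are covered.

For existence, we split the energy of \cite{JRZ} into two convex parts and give each its own weight. In the case (\ref{sharp}) this amounts to replacing
the liquid pressure in the test function by the global pressure computed with twice the gas mobility.
The approximation uses the implicit time stepping of Alt and Luckhaus \cite{AL} and takes the test functions as unknowns,
as in the entropy method of \cite{Jun}.
For optimality, we show that beyond (\ref{sharp}) the system can violate the Petrovskii parabolicity condition (see \cite{GM} for its role in the local theory),
and that this rules out weak solutions. The result is in the spirit of the Lax--Mizohata theorems \cite{Met,LNT},
but our coefficients are only measurable and the solutions need not be continuous or bounded. The initial data are built from the
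complex Riesz products of Salem and Zygmund \cite{SZ}.

Section~\ref{sec:model} contains the model, the assumptions and some preliminary lemmas. The existence and nonexistence theorems are stated
in Section~\ref{sec:ex}, where we also introduce the test functions. Approximate solutions are constructed in
Section~\ref{sec:disc}. The two theorems are proved in Sections~\ref{sec:p1} and~\ref{sec:p2}.

\section{Mathematical model}\label{sec:model}

Let $S$ be the liquid saturation, $p_l$ the liquid pressure and $p_g\ge0$ the gas (pseudo-)pressure. They are related by
$p_g-p_l=p_c(S)$ if $p_g>p_l$, and $S=1$ otherwise. The concentration of dissolved gas, the phase densities and the total density of the gas component are
\begin{gather*}
 u=\hat u(p_g),\qquad \rho_g=\hat\rho_g(p_g),\qquad \rho_l=\hat\rho_l(p_g)=\rho_0+u,\\
 r=R(S,p_g),\qquad R(S,\sigma)=\hat u(\sigma)S+\hat\rho_g(\sigma)(1-S),
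\end{gather*}
with a constant $\rho_0>0$. We write $\lambda_l(S)$, $\lambda_g(S)$ for the mobilities, $\lambda=\lambda_l+\lambda_g$,
$\Phi$ for the porosity, $\Kb$ for the permeability, $D$ for the diffusion coefficient, $\gb$ for the gravity vector, and
$F_I$, $F_P$ for the injection and production rates.

\subsection{Problem formulation}

Let $\Omega\subset\Rb^d$, $d\le3$, be a bounded Lipschitz domain, $Q_T=\Omega\times(0,T)$, and $\partial\Omega=\Gamma_D\cup\Gamma_N$
with $|\Gamma_D|>0$. Put
\[
 V=\{\zeta\in H^1(\Omega):\zeta=0\text{ on }\Gamma_D\},\qquad W=V\cap W^{1,\infty}(\Omega).
\]
The partition of the boundary is supposed regular enough for $W$ to be dense in $V$. With
\[
 U=(S,r),\qquad \Jb=(\Jb^w,\Jb^h),\qquad G=(F_I-SF_P,\,-rF_P),
\]
the two mass balances of \cite{JRZ} are
\begin{equation}\label{sys}
 \Phi\,\partial_tU-\dv\Jb=G\quad\text{in }Q_T,
\end{equation}
where, for $\ab=\lambda_l\nabla p_l$ and $\jb=\Phi DS\,\hat u'(p_g)\nabla p_g/\rho_l$,
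\begin{equation}\label{flux}
 \Jb^w=\Kb(\ab-\rho_l\lambda_l\gb)-\jb,\qquad
 \Jb^h=u\,\Jb^w+\rho_l\,\jb+\rho_g\lambda_g\Kb(\nabla p_g-\rho_g\gb).
\end{equation}
Both pressures vanish on $\Gamma_D$, both normal fluxes vanish on $\Gamma_N$, and
$U(\cdot,0)=U^0=(S^0,r^0)$ with $r^0=R(S^0,p_g^0)$.

\subsection{The global pressure}

Set
\[
 \hat z(S)=\int_S^1\frac{\lambda_l(s)}{\lambda(s)}|p_c'(s)|\,ds,\qquad z_*=\hat z(0).
\]
Under the assumptions below, $\hat z$ is a decreasing homeomorphism of $[0,1]$ onto $[0,z_*]$. Let $\mathcal S$ be its inverse,
extended by $1$ to negative arguments. The global pressure of \cite{ChJa,JRZ} is $p=p_g-\hat z(S)$ where $S<1$, and $p=p_l$ where $S=1$.
Thus
\begin{equation}\label{glob}
 z:=p_g-p\le z_*,\qquad S=\mathcal S(z),\qquad
 \ab=\lambda\nabla p-\lambda_g\nabla p_g=\lambda_l\nabla p_g-\lambda\nabla z .
\end{equation}
We take $(p,p_g)$ as unknowns and (\ref{glob}) as the definition of $S$ and $\ab$. This makes sense also on the dry set $\{S=0\}$,
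where there is no liquid pressure. We write $U=\mathcal U(z,p_g)$.

\subsection{Main assumptions}

\begin{itemize}
\item[\Hb{1}] $\Phi$ and $D$ are measurable and lie between two positive constants.
\item[\Hb{2}] $\Kb$ is measurable and symmetric, with eigenvalues between two positive constants.
\item[\Hb{3}] $\lambda_l,\lambda_g\in C([0,1])$, $\lambda_l(0)=\lambda_g(1)=0$, $\lambda_l>0$ on $(0,1]$ and $\lambda_g>0$ on $[0,1)$.
\item[\Hb{4}] $p_c\in C((0,1])\cap C^1(0,1)$, $p_c'<0$, $p_c(1)=0$ and $\int_0^1\lambda_l|p_c'|\,ds<\infty$.
\item[\Hb{5}] $\hat u\in C^1([0,\infty))$, $\hat u(0)=0$ and $0<\hat u'\le M_g$ for some constant $M_g$.
\item[\Hb{6}] $\hat\rho_g\in C([0,\infty))\cap C^1(0,\infty)$ is strictly increasing, $\hat\rho_g(0)=0$, and
$(1+\hat\rho_g)/\hat\rho_l$ lies between two positive constants. If $\int_0^1d\sigma/\hat\rho_g=\infty$, then
$\lambda_l(S)=o(\sqrt S)$ as $S\to0$.
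\item[\Hb{7}] $F_I,F_P\in L^2(Q_T)$ and $p_g^0\in L^2(\Omega)$ are nonnegative, and $S^0:\Omega\to[0,1]$ is measurable.
\end{itemize}
The last assumption replaces low solubility. For $x\in\Omega$, an eigenvalue $k$ of $\Kb(x)$, $S\in[0,1]$ and $\sigma>0$, put
\[
 \delta=\frac{\Phi(x)D(x)}{k}\,\frac{S\,\hat u'(\sigma)}{\hat\rho_l(\sigma)},\qquad
 \kappa=\frac{\hat\rho_l(\sigma)}{\hat\rho_g(\sigma)} .
\]
\begin{itemize}
\item[\Hb{8}] There are $\theta\in(0,1)$, a function $f\in C([0,1])$ positive on $(0,1]$, and a function $w\in C([0,\infty))$ lying between two
positive constants, such that $F=f(S)w(\sigma)$ satisfies, for a.e.\ $x$ and all $k,S,\sigma$,
\begin{equation}\label{crit}
 (F+\delta-\lambda_l)^2\le4\theta F(\lambda_g+\kappa\delta).
\end{equation}
\end{itemize}

We give two explicit conditions that imply \Hb{8}. Let $b_m$ and $b_M$ be the essential infimum and supremum of $\Phi D/k$ over $x$ and $k$, let
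$\lambda_+=(\sqrt\lambda+\sqrt{\lambda_g})^2$, and
\begin{equation}\label{P}
 \mathcal P=b_M\max_{S}\frac{S}{\lambda(S)},\qquad
 \Theta=\frac{b_M}{b_m}\;\sup_{S>0}\frac{\lambda_l^2}{S\lambda_+}\;\sup_S\frac{S}{\lambda_+}.
\end{equation}
The contrast $\Theta\ge1$ does not depend on $\hat u$, and it does not change when $D$ or $\Kb$ is multiplied by a constant.

\begin{lemma}\label{L:suff}
Assume \Hb{1}--\Hb{6}. Then \Hb{8} holds if (\ref{sharp}) holds, and also if
\begin{equation}\label{light}
 \kappa_0:=\inf_{\sigma>0}\kappa>1\quad\text{and}\quad \Theta<\big(\sqrt{\kappa_0}+\sqrt{\kappa_0-1}\big)^4 .
\end{equation}
\end{lemma}
\begin{proof}
Condition (\ref{sharp}) gives $\delta^2\le4\theta_0\lambda\kappa\delta$ with $\theta_0<1$. Take $f=\lambda_l+2\lambda_g$ and $w=1$. By the Cauchy--Schwarz inequality,
\[
 (2\lambda_g+\delta)^2\le4\big(\lambda_g+\sqrt{\theta_0\lambda\kappa\delta}\big)^2\le4(\lambda_g+\theta_0\lambda)(\lambda_g+\kappa\delta).
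\]
Since $\lambda_g\le\lambda$, we have $\lambda_g+\theta_0\lambda\le\theta f$ for $\theta=(1+\theta_0)/2$, and (\ref{crit}) follows.

Now assume (\ref{light}). Choose $\theta<1$ so close to $1$ that $\theta\kappa_0>1$ and $\Theta/\theta^2\le q^2$, where
$q=(\sqrt{\theta\kappa_0}+\sqrt{\theta\kappa_0-1})^2$. Let $\lambda_\theta=(\sqrt{\lambda_l+\theta\lambda_g}+\sqrt{\theta\lambda_g})^2\ge\theta\lambda_+$.
Solving two quadratic inequalities we find
\[
 (f-\lambda_l)^2\le4\theta f\lambda_g\iff \frac{\lambda_l^2}{\lambda_\theta}\le f\le\lambda_\theta,\qquad
 (1+t)^2\le4\theta\kappa_0t\iff \frac1q\le t\le q .
\]
The first is satisfied by $f=\min(c_1S,\lambda_\theta)$ with $c_1=\sup\lambda_l^2/(S\lambda_\theta)$.
The quotient $fk/(S\Phi D)$ varies by a factor of at most $\Theta/\theta^2$. Hence, for a suitable $c_2>0$, the second is satisfied by
$t=c_2fk/(S\Phi D)$. Put $w=1+c_2\hat u'/\hat\rho_l$. Then $F=f+t\delta$ for $S>0$, and
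\[
 |F+\delta-\lambda_l|\le|f-\lambda_l|+(1+t)\delta\le2\sqrt\theta\Big(\sqrt{f\lambda_g}+\sqrt{t\delta\cdot\kappa\delta}\Big)
 \le2\sqrt{\theta F(\lambda_g+\kappa\delta)}.
\]
The case $S=0$ follows by continuity.
\end{proof}

\begin{remark}
The low solubility hypothesis of \cite{JRZ} is also a special case of \Hb{8}. There $\lambda_l\ge a_lS^2/\mu_l$, where
$\mu_l,\mu_g$ denote the viscosities. With $z_0=\min(\mu_g\lambda_g+S)$, the hypothesis gives $\delta/\kappa\le a_lz_0S/\mu_l$ and
$\delta^2\le a_lz_0S^2/(\mu_l\mu_g)$. So $\delta^2\le2\lambda_l\kappa\delta$ if $S\ge z_0/2$, and $\delta^2\le2\lambda_l\lambda_g$ otherwise.
This is (\ref{crit}) with $f=\lambda_l$, $w=1$, $\theta=1/2$. For symmetric $\Kb$, the other hypotheses of \cite{JRZ} imply \Hb{1}--\Hb{7}.
(The arXiv version asks for $\hat\rho_g(0)=0$, a bounded $\hat\rho_g'$ and an integrable $1/\hat\rho_g$, which are incompatible.
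We read the bound on $\hat\rho_g'$ as holding away from zero.)
\end{remark}

\subsection{Auxiliary results}

The letters $c$, $C$ denote positive constants that may change from line to line.
Put $w_0=1$ if $\int_0^1d\sigma/\hat\rho_g<\infty$, and $w_0=\min(1,\hat\rho_g)$ otherwise.

\begin{lemma}\label{L:norm}
Under \Hb{1}--\Hb{8}, inequality (\ref{crit}) holds for some continuous $f$, $w$ with $c\le f\le C$ and $cw_0\le w\le Cw_0$.
\end{lemma}
\begin{proof}
For fixed $x,k,S,\sigma$, the solutions $F$ of (\ref{crit}) form an interval $I$. Since $\delta\le CS$, there is $S_1\in(0,1)$ such that
$|\delta-\lambda_l|\le\theta\lambda_g$, and hence $\theta\lambda_g\in I$, for $S\le S_1$. For small $\eps$, the inequality $f(S)<\eps$ implies $S\le S_1$ and
$fw\le\eps w\le\theta\lambda_g$. So we may replace $f$ by $\max(f,\eps)$.

It remains to modify $w$ when $w_0\not\equiv1$. For $\sigma\le1$ we have $2(\delta-\lambda_l)^2\le C_1S$ by \Hb{6}, and $\hat\rho_g\kappa\delta\ge c_1S$ by \Hb{5}.
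Let $F_0=C_2\hat\rho_g(\sigma)$, where $4\theta c_1C_2=C_1+1$. If $F_0\le1$, then
\[
 4\theta F_0(\lambda_g+\kappa\delta)-(F_0+\delta-\lambda_l)^2\ge F_0(4\theta\lambda_g+S)-2F_0^2 .
\]
As $4\theta\lambda_g+S\ge c$, there is $\sigma_1>0$ such that $F_0\in I$ for $\sigma\le\sigma_1$. Take $\eps\le\hat\rho_g(\sigma_1)$ with
$C_2\eps\le\inf fw$. Where $\hat\rho_g<\eps$ we have $F_0\le fw\hat\rho_g/\eps\le fw$. So we may replace $w$ by $w\min(1,\hat\rho_g/\eps)$.
\end{proof}

The equations give little control of $\nabla p_g$ at very low and very high pressures, so we define it by truncation. For $0<\eps<1$ let
$T_\eps(\sigma)=\min(\max(\sigma,\eps),1/\eps)$. Consider measurable $p,p_g$ on $\Omega$ with $p_g\ge0$, $z\le z_*$ and
\begin{equation}\label{adm}
 \tilde p:=p-\min(p_g,1)\in V,\qquad T_\eps(p_g)-\eps\in V\quad\text{for all }\eps\in(0,1).
\end{equation}
We set $\nabla p_g=\nabla T_\eps(p_g)$ on $\{\eps<p_g<1/\eps\}$, $\nabla p_g=0$ on $\{p_g=0\}$, and
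$\nabla p=\nabla\tilde p+1_{\{p_g<1\}}\nabla p_g$. These are the usual gradients whenever $p,p_g\in H^1(\Omega)$.
Every term with a factor $\nabla p_g$ is read as zero on $\{p_g=0\}$. The pair is called \emph{admissible} if, in addition,
\[
 H:=|\nabla\tilde p|+|\ab|+\nu|\nabla p_g|\in L^2(\Omega),\qquad\text{where }\ \nu=\frac{\rho_g\lambda_g+S\hat u'(p_g)}{\rho_l}.
\]
From $\tilde p=(p_g-1)^+-z$, \Hb{5} and \Hb{6} we get
\begin{gather}
 r+\rho_g\le C\rho_l,\qquad \rho_l\le C(1+r),\qquad \rho_l+p_g+|z|\le C(1+|\tilde p|),\label{b1}\\
 |\Jb^w|\le C(H+\rho_l),\qquad|\Jb^h|\le C\rho_l(H+\rho_l).\label{b2}
\end{gather}

\begin{lemma}\label{L:app}
Assume \Hb{1}--\Hb{6}. For every admissible pair and $\eps\in(0,1)$, the function $z_\eps=\max(z,\eps)$ satisfies $z_\eps-\eps\in V$,
$\nabla z_\eps=1_{\{z>\eps\}}(\nabla p_g-\nabla p)$ and
\begin{equation}\label{b3}
 |\nabla z_\eps|+|\nabla T_\eps(p_g)|\le C_\eps H .
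\end{equation}
For every $\eta>0$ there is $U_\eta\in H^1(\Omega)^2$ with
\begin{equation}\label{b4}
 |U-U_\eta|\le\eta\,\rho_l^{5/4},\qquad |U_\eta|\le C_\eta,\qquad|\nabla U_\eta|\le C_\eta H .
\end{equation}
The constants do not depend on the pair.
\end{lemma}
\begin{proof}
We have $\nu\ge c_\eps>0$ on $\{\eps\le p_g\le1/\eps\}$ and on $\{p_g\ge1,\ z\ge\eps\}$. The first fact bounds $\nabla T_\eps(p_g)$. The functions
$z^m=\min((p_g-1)^+,m)-\tilde p\in V$ increase to $z$, and the second fact gives $|\nabla\max(z^m,\eps)|\le C_\eps H$. Letting $m\to\infty$ proves the claims on $z_\eps$.

Next, $\rho_l^{-5/4}|\mathcal U(z,p_g)-\mathcal U(z_\eps,T_\eps(p_g))|\to0$ as $\eps\to0$, uniformly in $(z,p_g)$. For bounded $p_g$ this is uniform continuity.
As $p_g\to\infty$, either $\hat u$ and $\hat\rho_g$ have finite limits, or $\rho_l\to\infty$ while the difference is $O(\rho_l)$.
Fix a small $\eps$, approximate $\mathcal U$ uniformly on the compact range of $(z_\eps,T_\eps(p_g))$ by a smooth map, and let $U_\eta$ be this map evaluated at $(z_\eps,T_\eps(p_g))$.
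\end{proof}

\section{Existence theorem}\label{sec:ex}

A \emph{weak solution} is a pair $(p,p_g)$ on $Q_T$, admissible for a.e.\ $t$, such that the functions in (\ref{adm}) belong to $L^2(0,T;V)$,
$H\in L^2(Q_T)$, and for every $\zeta\in W$ and a.e.\ $t$
\begin{equation}\label{weak}
 \int_\Omega\Phi\,(U(t)-U^0)\,\zeta\,dx+\int_0^t\!\!\int_\Omega(\Jb\cdot\nabla\zeta-G\zeta)\,dx\,ds=0 .
\end{equation}
All terms are integrable by (\ref{b1}) and (\ref{b2}). Solutions in the sense of \cite{JRZ} have $p,u\in L^2(0,T;V)$ and
$\lambda_g\nabla p_g\in L^2(Q_T)^d$, so they are weak solutions in this sense. Let
\[
 \omega=w_0(p_g)\Big(\lambda_g+\frac{S\hat u'(p_g)}{\rho_g}\Big)=w_0\kappa\nu .
\]

\begin{theorem}\label{T1}
Assume \Hb{1}--\Hb{7} and either (\ref{sharp}) or (\ref{light}) or, more generally, \Hb{8}. Then there is a weak solution, and
\[
 r\in L^\infty(0,T;L^1(\Omega))\cap L^{5/2}(Q_T),\qquad \sqrt\omega\,\nabla p_g,\ \Jb^w\in L^2(Q_T)^d,\qquad\Jb^h\in L^{10/9}(Q_T)^d .
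\]
If $\int_0^1d\sigma/\hat\rho_g<\infty$, then $p\in L^2(0,T;V)$. If moreover $\hat\rho_g$ is bounded, then $u\in L^2(0,T;V)$ and
$\Phi\partial_tU\in L^2(0,T;V')^2$.
\end{theorem}

\begin{theorem}\label{T2}
Assume \Hb{1}--\Hb{6} and let $k(x)$ be the least eigenvalue of $\Kb(x)$. Suppose that at some $(S,\sigma)=(S_*,\sigma_*)\in(0,1)\times(0,\infty)$,
and for $x$ in a set of positive measure,
\begin{equation}\label{back}
 \frac{\Phi D}{k}\,S\,\hat u'\Big(\frac1{\hat\rho_l}-\frac1{\hat\rho_g}\Big)>\lambda+\lambda_l\,|p_c'|\,\frac{\partial_\sigma R}{\hat\rho_g}.
\end{equation}
Then there are $S^0,p_g^0\in C(\overline\Omega)$, as close as we wish to $S_*,\sigma_*$ in the uniform norm, for which no weak solution exists,
whatever $T>0$ and $F_I,F_P$ as in \Hb{7}.
\end{theorem}

Together the two theorems locate two thresholds.

\begin{corollary}\label{C1}
Assume \Hb{1}--\Hb{4} and $\lambda_l(S)=o(\sqrt S)$, and let $\hat\rho_g(\sigma)=C_v\sigma$, $\hat u(\sigma)=C_h\sigma$.
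\begin{itemize}
\item[\textup{(i)}] If $C_v\mathcal P<16\rho_0$, a weak solution exists for every $C_h>0$ and all data satisfying \Hb{7}.
\item[\textup{(ii)}] If $C_v\mathcal P>16\rho_0$, $C_h=C_v/4$, and $p_c$ is replaced by $\eps p_c$ with $\eps$ small enough, there are continuous initial data with no weak solution.
\end{itemize}
In particular, the constant $4$ in (\ref{sharp}) is optimal for every such medium.
\end{corollary}
\begin{proof}
The supremum in (\ref{sharp}) equals $C_v/(4\rho_0)$, which gives (i). In (ii) take $\sigma_*=\rho_0/C_h$, so that $\hat\rho_l=2\rho_0$, $\hat\rho_g=4\rho_0$ and
$\hat u'(1/\hat\rho_l-1/\hat\rho_g)=C_v/(16\rho_0)$. If $S_*\in(0,1)$ nearly maximizes $S/\lambda$ and $\eps$ is small, then (\ref{back}) holds.
\end{proof}

\begin{corollary}\label{C2}
Assume \Hb{1}--\Hb{6} with $\Kb=k(x)I$, $\Phi D/k=b$ constant, $\lambda_l=S^2/\mu_l$, $\lambda_g=(1-S)^2/\mu_g$ and $\mu_g\le\mu_l$.
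If $\inf\hat\rho_l/\hat\rho_g>1$, a weak solution exists for every $b>0$ and all data satisfying \Hb{7}.
If $\inf\hat\rho_l/\hat\rho_g<1$, then for every large $b$ there are continuous initial data with no weak solution.
\end{corollary}
\begin{proof}
Here $\lambda_+\ge(\sqrt{\lambda_l}+\sqrt{\lambda_g})^2\ge1/\mu_l$, so $\Theta=1$. Thus (\ref{light}) holds in the first case. In the second, (\ref{back}) holds for large $b$.
\end{proof}

\begin{remark}
For the example in \cite{JRZ} (in SI units, $\Phi=0.1$, $D=3\cdot10^{-9}$, $k=10^{-19}$, $\mu_l=10^{-3}$, $\rho_0=10^3$, temperature $303$)
and $\lambda\ge1/(2\mu_l)$, we get $\mathcal P\le6\cdot10^6$ Pa. Corollary~\ref{C1}(i) then applies to every ideal gas of molar mass below $6$ kg/mol, however soluble it is.
\end{remark}

\begin{remark}
The cases of equality in the corollaries are not decided here. For an individual fluid there may also be a gap between \Hb{8} and (\ref{back}).
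In particular, we do not know whether $\kappa_0>1$ suffices for existence when both $\mathcal P$ and $\Theta$ are large.
\end{remark}

We now introduce the test functions for Theorem~\ref{T1}. With $f,w$ from Lemma~\ref{L:norm}, let
\[
 M(\sigma)=\int_0^\sigma\frac{w}{\hat\rho_g},\qquad N(\sigma)=\int_0^\sigma(\hat\rho_g-\hat u)M',\qquad
 \chi(z)=\int_0^z\frac{\lambda}{f}(\mathcal S(s))\,ds,\qquad\chi_*=\chi(z_*).
\]
Formally we test the two equations with $N(p_g)-\chi(z)$ and $M(p_g)$. The choice $f=\lambda_l$, $w=1$ would give the test functions of \cite{JRZ}.
Since $\hat\rho_g\le C(1+\sigma)$, $M$ maps $[0,\infty)$ onto itself. The functions $M^{-1}$ and $N\circ M^{-1}$ are locally Lipschitz on $[0,\infty)$, and $\chi$ is bi-Lipschitz.
Given a parameter $L>0$, we assign to every $(\varphi,\psi)\in\Rb^2$ the state
\begin{equation}\label{state}
 p_g=M^{-1}\big((\psi-L)^+\big),\qquad z=\chi^{-1}\big(\min(N(p_g)-\varphi,\chi_*)\big).
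\end{equation}
This map is locally Lipschitz, sends $(0,0)$ to $(0,0)$, and enforces $p_g\ge0$, $z\le z_*$. Moreover,
\begin{equation}\label{compl}
 \begin{aligned}
 \varphi&\le N(p_g)-\chi(z),&&\text{with equality unless }S=0,\\
 \psi&\le L+M(p_g),&&\text{with equality unless }p_g=0 .
 \end{aligned}
\end{equation}
The energy is
\[
 \mathcal E(U)=Lr+\int_S^1\chi(\hat z(s))\,ds+\int_0^\infty\big(r-R(S,\sigma)\big)^+M'(\sigma)\,d\sigma .
\]
Since $R$ is strictly increasing in $\sigma$, the last integral is at most $rM(p_g)$. Hence
\begin{equation}\label{Eb}
 Lr\le\mathcal E(U)\le Lr+C(1+p_g)^2 .
\end{equation}
Here and in the next two lemmas the constants are independent of $L$.

\begin{lemma}\label{L:conv}
Let $U$ be given by (\ref{state}) and let $U^*=(S^*,r^*)$ be any other state. Then
\begin{gather}
 \varphi\,(S-S^*)+\psi\,(r-r^*)\ge\mathcal E(U)-\mathcal E(U^*),\label{conv}\\
 G\cdot(\varphi,\psi)\le CF_I(1+|\tilde p|)+\chi_*F_P .\label{src}
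\end{gather}
\end{lemma}
\begin{proof}
We have $r>R(S,\sigma)$ exactly when $\sigma<p_g$, so
\[
 (r-R(S,\sigma))^+-(r^*-R(S^*,\sigma))^+\le1_{\{\sigma<p_g\}}\big[r-r^*+(\hat\rho_g-\hat u)(\sigma)(S-S^*)\big].
\]
Since $\chi\circ\hat z$ decreases, $\hat z(S)=z^+$, and $S=1\ge S^*$ when $z<0$, we also have $\int_S^{S^*}\chi(\hat z(s))\,ds\le-\chi(z)(S-S^*)$. Therefore
\[
 \mathcal E(U)-\mathcal E(U^*)\le(N(p_g)-\chi(z))(S-S^*)+(L+M(p_g))(r-r^*).
\]
If an inequality in (\ref{compl}) is strict, the corresponding factor $S-S^*$ or $r-r^*$ is nonpositive. This proves (\ref{conv}).
Taking $U^*=(0,0)$ gives $\varphi S+\psi r\ge-\chi_*$. Also $\varphi\le C(p_g+|z|)$, because $N'\le w$. Now (\ref{src}) follows from (\ref{b1}).
\end{proof}

For $\gamma\in[0,1]$ let $\Jb_\gamma$ denote the fluxes (\ref{flux}) with $\gamma\gb$ in place of $\gb$.

\begin{lemma}\label{L:diss}
Let $\varphi,\psi\in W$ and let $p_g,z\in W$ be given by (\ref{state}). Then, a.e.\ in $\Omega$,
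\[
 \Jb_\gamma^w\cdot\nabla\varphi+\Jb_\gamma^h\cdot\nabla\psi\ge c\,\big(H^2+\omega|\nabla p_g|^2\big)-C\gamma^2\rho_l^2 .
\]
\end{lemma}
\begin{proof}
We have $\Jb^w_\gamma=0$ a.e.\ on $\{z=z_*\}$ and $\Jb^h_\gamma=0$ a.e.\ on $\{p_g=0\}$. By (\ref{compl}) we may thus replace $\varphi$, $\psi$ by $N(p_g)-\chi(z)$, $M(p_g)$. Put
\[
 \Xb=w\nabla p_g-\frac\lambda f\nabla z,\qquad\text{so that}\quad\ab=f\Xb-(fw-\lambda_l)\nabla p_g .
\]
Since $\nabla N(p_g)=(\rho_g-u)\nabla M(p_g)$ and $\rho_g\nabla M(p_g)=w\nabla p_g$, the left hand side equals
\[
 \Jb^w_\gamma\cdot\Xb+w\big[\kappa\,\jb+\lambda_g\Kb(\nabla p_g-\gamma\rho_g\gb)\big]\cdot\nabla p_g
 =\mathcal Q-\gamma\,\Kb\gb\cdot(\rho_l\lambda_l\Xb+\rho_gw\lambda_g\nabla p_g).
\]
Here, if $X_i$, $Y_i$ are the components of $\Xb$, $\nabla p_g$ in an orthonormal eigenbasis of $\Kb(x)$, and $\delta_i$ corresponds to the eigenvalue $k_i$,
\[
 \mathcal Q=\sum_ik_i\Big[fX_i^2-(fw+\delta_i-\lambda_l)X_iY_i+w(\lambda_g+\kappa\delta_i)Y_i^2\Big].
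\]
By (\ref{crit}), the mixed term is at most $\sqrt\theta$ times the sum of the other two. Hence $\mathcal Q\ge cZ^2$, where $Z=|\Xb|+\sqrt\omega|\nabla p_g|$.
The gravity term is at most $C\gamma\rho_lZ$. It remains to show that $H\le CZ$.

Since $\nu\le C$ and $w_0\kappa\ge c$, we have $\nu\le C\sqrt\omega$. As $\delta_i\le C\nu$, (\ref{crit}) gives $|fw-\lambda_l|\le C\sqrt\omega$, and so $|\ab|\le CZ$.
On $\{p_g\le1\}$ we have $\nabla\tilde p=(f/\lambda)(\Xb-w\nabla p_g)$, and $w^2\le C\omega$ for $0<p_g\le1$.
On $\{p_g>1\}$ we have $\lambda\nabla\tilde p=\ab+\lambda_g\nabla p_g$ and $\lambda_g\le C\nu$. In both cases $|\nabla\tilde p|\le CZ$.
\end{proof}

\section{Regularized problem and time discretization}\label{sec:disc}

Choose finite dimensional spaces $W_1\subset W_2\subset\dots\subset W$ whose union is dense in $W$ for the $W^{1,10}$ norm. For $n\ge1$ let $\tau=T/n$, and let
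$F_I^j$, $F_P^j$ be the averages of $F_I$, $F_P$ over $((j-1)\tau,j\tau)$. Starting from $U^0$, for $j=1,\dots,n$ we look for $(\varphi^j,\psi^j)\in W_n^2$ such that
\begin{equation}\label{scheme}
 \int_\Omega\Big[\Phi\,\frac{U^j-U^{j-1}}\tau\,\zeta+\Big(\Jb^j_{\gamma_j}+\frac1n\nabla(\varphi^j,\psi^j)\Big)\cdot\nabla\zeta-G^j\zeta\Big]dx=0
 \quad\text{for all }\zeta\in W_n .
\end{equation}
The state at level $j$ is computed from $(\varphi^j,\psi^j)$ by (\ref{state}), and
\[
 \gamma_j=\frac{m_0}{\max\big(m_0,\int_\Omega\Phi r^j\,dx\big)},\qquad m_0=1+\int_\Omega\Phi r^0\,dx .
\]
The factor $\gamma_j$ keeps the gravity terms under control when the densities are unbounded. A large $L$ will force it to equal $1$.
An index $n$ marks the piecewise constant function of time that takes the value of level $j$ on $((j-1)\tau,j\tau]$.

\begin{proposition}\label{P1}
There are $L$ and $C$, independent of $n$, such that (\ref{scheme}) has a solution with all $\gamma_j=1$ and
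\begin{equation}\label{est}
 \sup_t\int_\Omega r_n\,dx+\int_{Q_T}\Big(H_n^2+\omega_n|\nabla p_{g,n}|^2+p_{g,n}^2+\rho_{l,n}^{5/2}+\frac1n|\nabla(\varphi_n,\psi_n)|^2\Big)dx\,dt\le C .
\end{equation}
\end{proposition}
\begin{proof}
Given $U^{j-1}$, the left hand side of (\ref{scheme}) defines a vector field on $W_n^2$. It is continuous: if $(\varphi,\psi)$ converges in $W_n^2$, then $(z,p_g)$ converges
uniformly and weakly in $H^1$, and the fluxes are affine in $(\nabla z,\nabla p_g)$ with coefficients continuous in $(z,p_g)$.

By (\ref{b1}), $\gamma_j\|\rho_l\|_{L^1}\le C$. The H\"older and Sobolev inequalities give
\[
 \gamma_j^2\|\rho_l\|_{L^2}^2\le\gamma_j^2\|\rho_l\|_{L^1}^{2/3}\|\rho_l\|_{L^4}^{4/3}\le C(1+\|H\|_{L^2})^{4/3}.
\]
By Lemmas~\ref{L:conv} and~\ref{L:diss} and the inequalities of Poincar\'e and Young, the product of the vector field with $(\varphi,\psi)$ is therefore at least
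\begin{equation}\label{coer}
 \int_\Omega\Big[\Phi\frac{\mathcal E(U)-\mathcal E(U^{j-1})}\tau+c\big(H^2+\omega|\nabla p_g|^2\big)+\frac1n|\nabla(\varphi,\psi)|^2
 -C\big(1+|F_I^j|^2+|F_P^j|^2\big)\Big]dx ,
\end{equation}
with $c,C$ independent of $n$, $j$ and $L$. Since $\mathcal E\ge0$, this is positive on large spheres. By Brouwer's theorem the field has a zero.

At a zero, (\ref{coer}) is nonpositive. Summing over the time levels and using (\ref{Eb}), we get
\[
 L\int_\Omega\Phi r^j\,dx+\int_0^{j\tau}\!\!\int_\Omega\Big[c\big(H_n^2+\omega_n|\nabla p_{g,n}|^2\big)+\frac1n|\nabla(\varphi_n,\psi_n)|^2\Big]dx\,dt\le L\int_\Omega\Phi r^0\,dx+C_0,
\]
where $C_0$ does not depend on $n$, $j$ or $L$. Take $L=C_0$. Then $\int_\Omega\Phi r^j\,dx\le m_0$, so $\gamma_j=1$. The remaining bounds follow from (\ref{b1}) and
$\int_\Omega\rho_l^{5/2}\le\|\rho_l\|_{L^1}^{1/2}\|\rho_l\|_{L^4}^2$.
\end{proof}

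By (\ref{b2}) and (\ref{est}), $\Jb_n^w$ is bounded in $L^2(Q_T)$, while $\Jb_n^h$ and $G_n$ are bounded in $L^{10/9}(Q_T)$.

\section{Proof of Theorem~\ref{T1}}\label{sec:p1}

We let $n\to\infty$, passing to subsequences without further mention.

\begin{lemma}\label{L:comp}
There is a pair $(p,p_g)$, with $p_g\ge0$ and $z\le z_*$, such that $U_n\to U=\mathcal U(z,p_g)$ in $L^2(Q_T)^2$ and a.e., $p_{g,n}\to p_g$ a.e., and
$\tilde p_n\rightharpoonup\tilde p$, $T_\eps(p_{g,n})-\eps\rightharpoonup T_\eps(p_g)-\eps$ in $L^2(0,T;V)$.
\end{lemma}
\begin{proof}
Let $\Pi_m$ be the orthogonal projection of $L^2(\Omega,\Phi\,dx)$ onto $W_m$. By (\ref{scheme}), for fixed $m$ the functions $\Pi_mU_n$, $n\ge m$, are bounded in
$BV(0,T;W_m^2)$, and so relatively compact in $L^2(Q_T)^2$. By Rellich's theorem, the norm $\eps_m$ of $I-\Pi_m:H^1(\Omega)\to L^2(\Omega)$ tends to zero.
From (\ref{b4}) and (\ref{est}),
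\[
 \|U_n-\Pi_mU_n\|_{L^2(Q_T)}\le C\eta+C_\eta\eps_m\quad\text{for all }\eta>0 .
\]
Hence $U_n$ converges in $L^2(Q_T)^2$ and a.e.\ to some $(S,r)$.

At a point of convergence, suppose that $\liminf p_{g,n}<\sigma_1<\sigma_2<\limsup p_{g,n}$. Then $r\le R(S,\sigma_1)<R(S,\sigma_2)\le r$, which is impossible.
So $p_{g,n}\to p_g$ a.e. By Fatou's lemma $p_g\in L^2(Q_T)$, and $r=R(S,p_g)$. The weak convergences follow from (\ref{est}) and (\ref{b3}). We define $p=\tilde p+\min(p_g,1)$.
Then $z_n\rightharpoonup z$ in $L^2(Q_T)$, while $z_n^+=\hat z(S_n)\to\hat z(S)$ boundedly and a.e. It follows that $z=\hat z(S)$ on $\{S<1\}$ and $z\le0$ on $\{S=1\}$, that is, $S=\mathcal S(z)$.
\end{proof}

\begin{lemma}\label{L:flux}
The fields $\ab_n$, $\jb_n$ and $(\rho_g\lambda_g\nabla p_g/\rho_l)_n$ converge weakly in $L^2(Q_T)^d$ to the corresponding fields of $(p,p_g)$.
Moreover, $H$ and $\sqrt\omega|\nabla p_g|$ belong to $L^2(Q_T)$.
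\end{lemma}
\begin{proof}
The three fields are bounded in $L^2$. By Egorov's theorem it suffices to identify their limits on sets $E$ on which $S_n$ and $p_{g,n}$ converge uniformly, and which are of one of the following two kinds.

First let $E\subset\{p_g<1/(2\eps),\ \max(S,p_g)>3\eps\}$ with $\eps<1/3$. Put $b(S)=\min(\eps,(2\eps-S)^+)$ and
\[
 v_n=\min\big(\max(p_{g,n},b(S_n)),1/\eps\big).
\]
The function $b\circ\mathcal S$ is Lipschitz and vanishes for $z\le\hat z(2\eps)$, so $|\nabla b(S_n)|\le C_\eps H_n$ by (\ref{b3}).
Where $b(S_n)<p_{g,n}<1/\eps$ we have $\max(S_n,p_{g,n})>\eps$, and thus $\nu_n\ge c_\eps$. Hence $|\nabla v_n|\le C_\eps H_n$.
So $v_n$ and $\min(v_n,1)$ converge weakly in $L^2(0,T;H^1(\Omega))$ to the same functions of $(S,p_g)$. On $E$ we have $v_n=p_{g,n}$ for large $n$, and likewise in the limit.
Sobolev functions that agree on a set have the same gradient a.e.\ on it, and gradients vanish a.e.\ on level sets. Therefore
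\[
 \nabla p_{g,n}\rightharpoonup\nabla p_g,\qquad\nabla p_n\rightharpoonup\nabla p\qquad\text{in }L^2(E)^d .
\]
The coefficients converge uniformly on $E$, so the limits are identified there.

Next let $E\subset\{S=p_g=0\}$. As $(S,p_g)\to(0,0)$ we have $\lambda_l+\nu=o(\sqrt\omega)$. Indeed, $\omega\ge c$ if $w_0\equiv1$.
Otherwise $\omega\ge c(\rho_g+S)$, $\nu\le C(\rho_g+S)$ and $\lambda_l=o(\sqrt S)$. Since $\ab=\lambda\nabla\tilde p+\lambda_l\nabla p_g$ for $p_g<1$,
(\ref{est}) shows that the three limits on $E$ are $\lambda\nabla\tilde p$, $0$ and $0$, as required.

In particular $H\in L^2(Q_T)$. The last claim follows by weak lower semicontinuity on the sets $E$ on which $p_g$ is bounded away from $0$ and $\infty$.
\end{proof}

The densities converge a.e.\ and are bounded in $L^{5/2}(Q_T)$, so they converge in $L^2(Q_T)$. By Lemma~\ref{L:flux}, $\Jb_n\rightharpoonup\Jb$ in $L^1$, and hence in $L^{10/9}$.
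Also $G_n\to G$ in $L^1$ and $n^{-1}\nabla(\varphi_n,\psi_n)\to0$ in $L^2$. Summing (\ref{scheme}) over the time levels up to $t$ and passing to the limit, we obtain (\ref{weak}) for
$\zeta\in\bigcup W_m$, and by density for $\zeta\in W$. The integrability statements follow from (\ref{est}) and (\ref{b2}).

If $w_0\equiv1$, then $\omega\ge c$ for $0<p_g\le1$, so $p_n$ is bounded in $L^2(0,T;V)$. If moreover $\hat\rho_g$ is bounded, then $(\hat u')^2\le C\omega$, so $u_n$ is bounded in $L^2(0,T;V)$.
In this case $\Jb$ and $G$ are square integrable, which gives the claim on $\Phi\partial_tU$. Theorem~\ref{T1} is proved.

\begin{remark}
Under the hypotheses of \cite{JRZ} other than low solubility, we also recover their property $\beta(S)\in L^2(0,T;H^1(\Omega))$, where $\beta'=\sqrt{\lambda_l\lambda_g/\lambda}\,|p_c'|$.
By truncation it suffices to show that $\lambda_g|\nabla z|^2/\lambda_l$ is integrable on $\{S>0\}$. On $\{S\ge1/2\}$ this is contained in Theorem~\ref{T1}. On $\{S<1/2\}$ we have $\nabla p_g\in L^2$,
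and we test the water equation with $-\xi(S)$, where $\xi(S)=(p_c(\max(S,\eps))-p_c(1/2))^+$.
By the chain rule of \cite[Lemma 1.5]{AL}, the time term is the increment of $\int_\Omega\Phi\int_S^1\xi$. This term and $S\xi$ are bounded independently of $\eps$, since $p_c\in L^1(0,1)$.
As $\lambda_l\ge cS^2$ gives $|\jb|^2/\lambda_l\le C|\nabla p_g|^2$, Young's inequality yields $\int\lambda_l|\nabla\xi(S)|^2\le C$. Letting $\eps\to0$ gives the claim.
\end{remark}

\section{Proof of Theorem~\ref{T2}}\label{sec:p2}

The initial data will contain $a^{-2}$ unstable waves of amplitude about $a$, at widely separated scales. At one of these scales a solution can dissipate only $O(a^2)$.
There it follows the linearized system closely, and so the wave would have to grow exponentially, which it cannot do.

\subsection{The unstable states}

The map $\mathcal U$ is a $C^1$ diffeomorphism of $(0,z_*)\times(0,\infty)$ onto an open set, and no other state is mapped into this set. On it we can write
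\[
 \Jb=A(x,U)\nabla U+\text{gravity terms},
\]
where $A$ is linear in $(\Kb(x),\Phi(x)D(x))$ with coefficients continuous in $U$. For a unit vector $\eb$ let $A_\eb$ be the $2\times2$ matrix $v\mapsto(A(v\otimes\eb))\cdot\eb$.
Put $k=\Kb\eb\cdot\eb$, and define $\delta$ with this $k$. Use $(dS,dp_g)$ as coordinates, and subtract $u$ times the first equation from the second. As
$dr-u\,dS=\partial_\sigma R\,dp_g-\rho_g\,dS$, formulas (\ref{flux}) and (\ref{glob}) show that $A_\eb$ is similar to
\[
 k\begin{pmatrix}1&0\\-\rho_g&\partial_\sigma R\end{pmatrix}^{-1}
 \begin{pmatrix}\lambda_l|p_c'|&\lambda_l-\delta\\0&\rho_g(\lambda_g+\kappa\delta)\end{pmatrix}.
\]
Its determinant is positive, and its trace is
\[
 \frac{k\rho_g}{\partial_\sigma R}\Big(\lambda+\lambda_l|p_c'|\frac{\partial_\sigma R}{\rho_g}-(1-\kappa)\delta\Big).
\]
Under (\ref{back}) the trace is negative at $U_*=(S_*,R(S_*,\sigma_*))$ when $\eb$ is an eigenvector for the least eigenvalue. Both eigenvalues of $A_\eb$ then have negative real part.
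We restrict $x$ to a set on which $(\Phi,D,\Kb)$ is close to one value at which (\ref{back}) holds. This gives a set $\mathcal O\Subset\Omega$ of positive measure, a fixed $\eb$, and a closed ball
$\mathcal N$ of centre $U_*$ and arbitrarily small radius $6\varrho$, contained in the open set above, such that
\begin{equation}\label{decay}
 \big|\exp\big(tA_\eb(y,U)/\Phi(y)\big)\big|\le Ce^{-ct}\qquad(t\ge0,\ y\in\mathcal O,\ U\in\mathcal N).
\end{equation}

Let $\Psi$ be smooth on $\Rb^2$ and constant outside $\mathcal N$. For an admissible pair, $\Psi(U)$ is a $C^1$ function of $(z_\eps,T_\eps(p_g))$, with $\eps$ depending only on $\mathcal N$. By (\ref{b3}),
\begin{equation}\label{chain}
 \Psi(U)\in H^1(\Omega),\qquad|\nabla\Psi(U)|\le C\|\nabla\Psi\|_\infty H .
\end{equation}

Let $B$ be the unit ball. Fix $\zeta=\zeta_0^2$ with $0\le\zeta_0\in C_c^\infty(B)$, $\zeta_0\not\equiv0$. In the next lemma an admissible pair is restricted to a ball in $\Omega$ and rescaled to $B$.
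The number $h$ is any upper bound for $\|H\|_{L^2(B)}$, computed with the rescaled gradients, and $\langle U\rangle=\int_B\Phi\zeta U/\int_B\Phi\zeta$.

\begin{lemma}\label{L:bad}
If $\langle U\rangle\in\mathcal N$, then
\begin{equation}\label{loc}
 \|\rho_l\|_{L^4(B)}\le C(1+h),\qquad\|\zeta_0\rho_l\|_{L^2(B)}\le C(1+h)^{2/3}.
\end{equation}
If $0<s\le\varrho/3$, $|\bar U-U_*|\le5\varrho$ and $|\langle U\rangle-\bar U|\le s/2$, then the set $\mathcal B=\{x\in B:|U-\bar U|\ge2s\}$ satisfies
\begin{equation}\label{bad}
 \|\rho_l\|_{L^1(\mathcal B)}+h\|\rho_l\|_{L^2(\mathcal B)}\le K(s)h^2 .
\end{equation}
The constants $C$ and $K(s)\ge1$ do not depend on the pair, the ball or $\bar U$.
\end{lemma}
\begin{proof}
If $\hat u$ is bounded, (\ref{loc}) is trivial. Suppose it is not. Since $\langle S\rangle\le1-c$ and $\langle r\rangle\le C$, Chebyshev's inequality gives a subset of $B$, of measure bounded below, on which
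$S<1$ and $r\le C$. On this subset $0<z\le z_*$ and $p_g\le C$, so $|\tilde p|\le C$. The Poincar\'e--Sobolev inequality gives $\|\tilde p\|_{L^4(B)}\le C(1+h)$, and the first bound follows from (\ref{b1}).
The second follows from $\int\zeta\rho_l^2\le(\int\zeta\rho_l)^{2/3}(\int\zeta\rho_l^4)^{1/3}$ and $\int\zeta\rho_l\le C$.

For $h\le1$, (\ref{b4}), (\ref{loc}) and Poincar\'e's inequality give $\|U-\langle U\rangle\|_{L^1(B)}\le C\eta+C_\eta h$. So there is $h_0=h_0(s)\in(0,1]$ such that, for $h\le h_0$,
we have $|U-\bar U|\le s$ on at least half of $B$. Take $\Psi=0$ for $|U-\bar U|\le s$ and $\Psi=1$ for $|U-\bar U|\ge2s$. By (\ref{chain}) and the Poincar\'e--Sobolev inequality,
$|\mathcal B|^{1/4}\le Ch/s$. Now (\ref{bad}) follows from (\ref{loc}) by H\"older's inequality. For $h\ge h_0$ it follows from (\ref{loc}) directly.
\end{proof}

\subsection{The initial data}

For $m\ge1$ choose $s_m\in(0,\varrho/3]$ such that, uniformly in $x$,
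\begin{equation}\label{mod}
 |A(x,U)-A(x,U')|\le m^{-3}\quad\text{for }U,U'\in\mathcal N,\ |U-U'|\le2s_m .
\end{equation}
Choose an integer $\Lambda_m\ge2m^3\max(K(s_m),1/s_m)$ and put
\[
 a_m=\Lambda_m^{-4},\qquad\phi_m(x)=\zeta(x)e^{-i\Lambda_m\eb\cdot x}.
\]
Divide the positive integers into consecutive blocks $I_1,I_2,\dots$, where $I_m$ has $a_m^{-2}$ elements. Given radii $\ell_j>0$, for $j\in I_m$ we set
\[
 \xi_j=\frac{\Lambda_m}{\ell_j}\,\eb,\qquad P_j(x)=\prod_{l\in I_m,\ l<j}\big(1+ia_m\cos(\xi_l\cdot x)\big),\qquad
 Y_j(x)=\frac{ia_m}{m^2}P_j(x)\cos(\xi_j\cdot x).
\]
All partial products over a block have modulus between $1$ and $\sqrt e$. The partial sums of the $Y_j$ over $I_m$ telescope, and so they are bounded by $(1+\sqrt e)m^{-2}$.
Hence $Y=\sum_jY_j$ converges uniformly and $|Y|\le5$. We define the continuous data
\[
 U^0=U_*+\varrho\,(\operatorname{Re}Y,\operatorname{Im}Y),
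\]
which determine continuous $S^0$ and $p_g^0$.

The radii are chosen one after another. Put $\ell_0=\operatorname{dist}(\mathcal O,\partial\Omega)$, $\mathbf c=(\Phi,\Phi D,\Kb)$ and
$o_j(y)=\|\mathbf c(y+\ell_j\,\cdot)-\mathbf c(y)\|_{L^2(B)}$. For $j\in I_m$ we take $\ell_j$ so small that:
\begin{itemize}
\item[(a)] $\ell_j\le a_m^2$ and $\ell_j\le a_m^6\ell_{j-1}$;
\item[(b)] $\int_{\mathcal O}o_j^2\,dy\le a_m^4$;
\item[(c)] $P_j$ and $\sum_{l<j}Y_l$ oscillate by at most $a_m^2$ on every ball of radius $\ell_j$;
\item[(d)] $\big|\int_B\phi_{m'}(x)Y_j(y+\ell_lx)\,dx\big|\le2^{-j}a_{m'}^2$ for all $y$ and all $l<j$, where $l\in I_{m'}$.
\end{itemize}
Condition (b) can be met by the continuity of translations in $L^2$, and (d) by an integration by parts.
The Fourier transform of $\zeta$ decays rapidly, so it is $O(a_m^2)$ at the frequencies $\Lambda_m\eb$ and $2\Lambda_m\eb$. Thus (c) and (d) give, for $j\in I_m$ and uniformly in $y$,
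\begin{equation}\label{coef}
 \int_B\phi_m(x)Y(y+\ell_jx)\,dx=\frac{ia_m}{2m^2}P_j(y)e^{i\xi_j\cdot y}\int_B\zeta\,dx+O(a_m^2).
\end{equation}

\subsection{End of the proof of Theorem~\ref{T2}}

Suppose that a weak solution exists on some interval $(0,T)$. From now on $c$ and $C$ may depend on this solution, but not on $m$.
We take $m$ large and omit it from $a_m$, $s_m$, $\Lambda_m$, $\phi_m$.

\emph{Step 1. Choice of a cylinder.} Let $\tilde H=H+\rho_l+F_I+F_P\in L^2(Q_T)$. For $y\in\mathcal O$ and $j\in I_m$ put
$h(t)=\ell_j\|\tilde H(y+\ell_j\,\cdot,\ell_j^2t)\|_{L^2(B)}$. By Fubini's theorem, for $0\le t_1<1$,
\[
 \int_{\mathcal O}\int_{t_1}^{1}h^2\,dt\,dy\le|B|\int_{t_1\ell_j^2}^{\ell_j^2}\int_\Omega\tilde H^2\,dx\,dt .
\]
Let $t_0=a^{12}$. By (a), the $a^{-2}$ intervals $(t_0\ell_j^2,\ell_j^2)$, $j\in I_m$, are disjoint. Together with (b), this shows that the average of
$\int_0^1h^2+a^{-2}\int_{t_0}^1h^2+a^{-4}o_j^2$ over $(y,j)\in\mathcal O\times I_m$ is at most $C$. We fix $y$ and $j$ with
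\begin{equation}\label{good}
 \int_0^1h^2\,dt\le C,\qquad\int_{t_0}^1h^2\,dt\le Ca^2,\qquad o_j(y)\le Ca^2 .
\end{equation}
Write $\ell=\ell_j$ and rescale $B_\ell(y)\times(0,\ell^2)$ to $B\times(0,1)$. Equation (\ref{sys}) keeps its form if we denote $\ell\Jb$ and $\ell^2G$ again by $\Jb$ and $G$. By (\ref{b2}),
\begin{equation}\label{resc}
 |\Jb|+\ell^{-1}|G|\le C\rho_l\,\ell\tilde H,\qquad\|\ell\tilde H(t)\|_{L^2(B)}=h(t).
\end{equation}

\emph{Step 2. The mean state hardly moves.} By (\ref{weak}), the functions $\langle U\rangle(t)$ and $\hat U(t)=\int_B\Phi\phi\,U(t)\,dx$ are absolutely continuous, with initial values given by $U^0$.
Put $\bar U=\langle U^0\rangle$, so that $|\bar U-U_*|\le5\varrho$. Since $|\nabla\zeta|\le C\zeta_0$, (\ref{loc}) and (\ref{resc}) give
\[
 |\langle U\rangle'|+\Lambda^{-1}|\hat U'|\le C(1+h)^{2/3}h
\]
as long as $\langle U\rangle\in\mathcal N$. By (\ref{good}) and H\"older's inequality, the integral of the right hand side is at most $Ct_0^{1/6}=Ca^2$ over $(0,t_0)$, and at most $Ca$ over $(t_0,1)$.
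For large $m$ we have $Ca\le s/2$. By continuity, on all of $[0,1]$,
\begin{equation}\label{mean}
 |\langle U\rangle-\bar U|\le s/2,\qquad|\hat U|\le C,\qquad|\hat U(t_0)-\hat U(0)|\le C\Lambda a^2 .
\end{equation}
So Lemma~\ref{L:bad} applies at a.e.\ time.

\emph{Step 3. Linearization.} Let $\vartheta$ be smooth, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Put
\[
 \tilde U=\bar U+\vartheta\big(|U-\bar U|/s\big)(U-\bar U),\qquad A_0=A(y,\bar U),\qquad\mathcal A=A_\eb(y,\bar U)/\Phi(y).
\]
The function $\tilde U$ is bounded, and $|\nabla\tilde U|\le C\ell\tilde H$ by (\ref{chain}). Outside $\mathcal B$ we have $\tilde U=U$ and $\Jb=A(\cdot,U)\nabla\tilde U+O(\ell)$. There we use (\ref{mod}) and (\ref{good}).
On $\mathcal B$ we use (\ref{resc}) and (\ref{bad}). Also $\|G\|_{L^1(B)}\le C\ell(1+h)h$. Since $\ell\le a^2\le m^{-3}$, we obtain
\begin{align*}
 \|\Jb-A_0\nabla\tilde U\|_{L^1(B)}&\le C\big(m^{-3}h+a^2+K(s)h^2\big),\\
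 \|\Phi U-\Phi(y)\tilde U\|_{L^1(B)}+\|G\|_{L^1(B)}&\le C\big(a^2+K(s)h^2\big).
\end{align*}
For a fixed $\zeta_1\in C_c^\infty(B)$ we have
\[
 \Big|\int_Be^{-i\Lambda\eb\cdot x}\zeta_1\tilde U\,dx\Big|\le C\Lambda^{-1}(h+a^2).
\]
Indeed, the mean of $\tilde U$ contributes $O(\Lambda^{-9})$, and the rest is estimated by one integration by parts and Poincar\'e's inequality.
Moving both derivatives onto $\phi$, we therefore get
\[
 \int_B(A_0\nabla\tilde U)\cdot\nabla\phi\,dx=\Lambda^2A_\eb(y,\bar U)\int_B\phi\,\tilde U\,dx+O(h+a^2).
\]
As $\hat U'=\int_B(G\phi-\Jb\cdot\nabla\phi)\,dx$, these estimates give
\begin{equation}\label{ode}
 \big|\hat U'+\Lambda^2\mathcal A\hat U\big|\le C\big(\Lambda m^{-3}+1\big)h+C\Lambda^2\big(a^2+K(s)h^2\big).
\end{equation}

\emph{Step 4. Contradiction.} Integrate the derivative of $\exp(\Lambda^2(t-t_0)\mathcal A)\hat U(t)$ over $(t_0,1)$. By (\ref{good}),
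$\int_{t_0}^1e^{-c\Lambda^2(t-t_0)}h\,dt\le Ca/\Lambda$. Hence (\ref{decay}), (\ref{mean}) and (\ref{ode}) yield
\[
 |\hat U(0)|\le C\Big(\Lambda a^2+e^{-c\Lambda^2/2}+(m^{-3}+\Lambda^{-1})a+\Lambda^2K(s)a^2\Big)\le Cm^{-3}a,
\]
where we used $a=\Lambda^{-4}$ and $\Lambda\ge m^3K(s)$. On the other hand, $S^0+ir^0$ equals $\varrho Y$ plus a constant. So (\ref{coef}), $|P_j|\ge1$ and $o_j(y)\le Ca^2$ give
\[
 |\hat U(0)|\ge cm^{-2}a-Ca^2 .
\]
The two bounds are incompatible for large $m$. Theorem~\ref{T2} is proved.

\end{document}
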